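\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithmic}
\usepackage[boxed]{algorithm}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\mad}{\mathrm{mad}}
\newcommand{\sort}{\mathit{sort}}
\newcommand{\scan}{\mathit{scan}}
\newcommand{\Ex}{\mathbf{E}}

\begin{document}
\pagestyle{plain}

\title{External-Memory Degeneracy Orderings:\\ A Threshold at $2d-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We ask how well a degeneracy ordering can be approximated in the
external-memory model for the price of sorting. For a graph with $n$ vertices,
$m$ edges and degeneracy $d$, Goodrich and Pszona obtained a
$(2+\epsilon)d$-degeneracy ordering in $O(\epsilon^{-1}\sort(dn))$ I/O's.
We prove the following.
\begin{enumerate}
\item A $(2d-1)$-degeneracy ordering can be found by a Las Vegas algorithm in
$O(\sort(n+m))$ expected I/O's. The algorithm is not given $d$, and the hidden
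constant does not depend on $d$.
\item For each fixed $d\ge2$, reaching $2d-2$ in $O(\sort(n))$ I/O's would let
us execute \emph{every} RAM algorithm of running time $T$ in
$(T/B)\log^{O(1)}T$ I/O's, where $B$ is the block size.
\end{enumerate}
Thus $2d-1$ is the exact threshold, unless all of sequential computation can
be made I/O-efficient.
\end{abstract}

\section{Introduction}
Many network-analysis algorithms begin by ordering the vertices of a graph so
that each vertex has few neighbors after it. Such an ordering is used to list
cliques, to find short cycles, to color the graph and to locate its dense
parts. In internal memory the best ordering is found in linear time, by
repeatedly deleting a vertex of minimum degree~\cite{mb}. Each deletion
determines where the next one takes place, however, so on a graph stored on
disk this method may spend an I/O on every vertex. In this paper we study how
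good an ordering one can get if the whole computation is to cost no more than
sorting the graph.

\subsection{Naturally Sparse Graphs}
Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m\ge1$
edges. The \emph{width} of an ordering of $V$ is the largest number of later
neighbors of a vertex. A \emph{$K$-degeneracy ordering} is an ordering of
width at most $K$, and the \emph{degeneracy} $d$ of $G$ is the smallest
possible width. Following~\cite{gp}, graphs with $d=O(1)$ are called
\emph{naturally sparse}.

For $U\subseteq V$, let $e(U)$ be the number of edges inside $U$, and let
$\partial(U)$ be the number of edges leaving $U$. The \emph{average degree} of
$U$ is $\ad(U)=2e(U)/|U|$, with $\ad(\emptyset)=0$, and
$\mad(G)=\max_U\ad(U)$. A $K$-degeneracy ordering shows that
$e(U)\le K(|U|-1)$ for all nonempty $U$. In particular,
\begin{equation}\label{eq:mad}
\lfloor\mad(G)\rfloor\le 2d-1 .
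\end{equation}

\subsection{External-Memory Algorithms}
We work with one disk, blocks of $B$ words, and an internal memory of $M$
words, where $M/B$ is at least a sufficiently large constant. A word has
$\Theta(\log n)$ bits. Only I/O's are counted, and we write
\[
\scan(N)=\frac NB,\qquad
\sort(N)=\frac NB\max\Big\{1,\log_{M/B}\frac NB\Big\}.
\]
As usual, we do not round up to whole blocks, since consecutive steps on
$O(B)$ words of data are run in internal memory. We use three known tools,
each applied to a graph with $N$ vertices and edges in total.
\begin{itemize}
\item \emph{Time-forward processing} evaluates a topologically sorted acyclic
graph, sending $O(1)$ words along each arc, in $O(\sort(N))$
I/O's~\cite{arge,chiang}.
\item A spanning forest and the connected components can be found in
$O(\sort(N))$ expected I/O's~\cite{abw,chiang}, or deterministically in
$O(\sort(N)\log\log B)$ I/O's~\cite{abt}.
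\item A forest with prescribed roots can be listed in preorder in
$O(\sort(N))$ I/O's~\cite{chiang}.
\end{itemize}

\subsection{Previous Related Work}
Goodrich and Pszona~\cite{gp} compute a $(2+\epsilon)d$-degeneracy ordering by
repeatedly deleting an $\epsilon/(2+\epsilon)$ fraction of the vertices,
choosing those of smallest degree. Their algorithm is deterministic and uses
$O(\epsilon^{-1}\sort(dn))$ I/O's. To our knowledge, this is the best previous
guarantee at sorting cost when the vertices do not fit in memory. Taking
$\epsilon$ just below $1/d$ gives width $2d$ in $O(d\cdot\sort(dn))$ I/O's.
Deleting in rounds does not go further: on the $d$th power of a path, it takes
$\Omega(n/d)$ rounds if only vertices of degree at most $2d-1$ may be deleted.

The same kind of peeling gives the factor $2+\epsilon$ in distributed and
streaming models~\cite{bkv,be}, and it underlies recent massively parallel
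algorithms~\cite{mps}. With memory for all the vertices, one can compute the
degeneracy exactly~\cite{li,wen} or approximate it within $1+\epsilon$ by
sampling edges~\cite{elm,ft}. The pass lower bounds of Assadi
{\it et al.}~\cite{aglmm} concern read-only streams and do not apply to our
model.

Anderson and Mayr~\cite{am} show that approximating the degeneracy within any
constant factor below $2$ is P-hard. This alone is no obstacle in external
memory, where time-forward processing solves the P-complete problem of
evaluating a topologically sorted circuit. Our hardness result combines
degree gadgets in their spirit with a discovery of Heath, Kolesnikov and
Ostrovsky~\cite{hko} and Heath~\cite{heath}: circuits that contain cycles can
simulate a RAM with polylogarithmic overhead.

\subsection{Our Results}
First, we give a Las Vegas algorithm that finds, in $O(\sort(n+m))$ expected
I/O's, an integer $K$, a $K$-degeneracy ordering, and a subgraph of average
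degree at least $K$ (Theorem~\ref{thm:main}). By~(\ref{eq:mad}), $K\le2d-1$.
For the same reason $K\le2a-1$ for graphs of arboricity $a$, and $K\le5$ for
planar graphs. The subgraph is a $2$-approximate densest subgraph, which is
the guarantee of the sequential greedy method~\cite{charikar}. For naturally
sparse graphs we also give a deterministic version, which loses a factor of
$\log\log B$.

Second, we show that for every fixed $d\ge2$, finding a $(2d-2)$-degeneracy
ordering is as hard as simulating an arbitrary RAM computation in external
memory, up to polylogarithmic factors (Theorem~\ref{thm:hard}). In that sense
it is also as hard as finding an optimal ordering. This is a completeness
result, not an unconditional lower bound.

The algorithm measures its progress by the total amount by which degrees
exceed a threshold. It reduces this amount by letting vertices learn of their
neighbors' removal at random times. These times can be drawn in advance, so a
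long chain of dependent removals costs a single application of time-forward
processing.

\section{Computing a $(2d-1)$-Degeneracy Ordering}\label{sec:main}

Our method is shown in Algorithm~\ref{alg:main}. It maintains a threshold $K$,
which never decreases, and a \emph{witness}, which is a set $U$ of input
vertices with $\ad(U)\ge K$. To \emph{peel} a vertex is to delete it from $G$
and append it to the output list $L$. This is allowed only if its current
degree is at most $K$. The subroutines may peel vertices, and they may raise
$K$ if they supply a new witness. Hence the output is always correct, and only
the cost is random.

Write $x^+=\max\{x,0\}$, and define the \emph{excess} of the current graph as
\[
\Phi=\Phi_K(G)=\sum_{v}(\deg v-K-1)^+ .
\]
It does not increase when vertices are deleted or $K$ is raised. We will
control it through the identity
\begin{equation}\label{eq:cut}
\sum_{v\in Y}(\deg v-K-1)=\partial(Y)+\big(\ad(Y)-K-1\big)|Y|
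\qquad(Y\subseteq V).
\end{equation}
From now on, $n$ and $m$ refer to the current graph unless stated otherwise,
and $\kappa_0$ is a sufficiently large absolute constant.

\begin{algorithm}
\begin{algorithmic}[1]
\STATE $(\kappa,U)\leftarrow\texttt{estimate}(G)$;\quad $K\leftarrow\kappa$;\quad $L\leftarrow\emptyset$
\STATE peel the vertices that now have degree at most $K$
\WHILE{$n>0$}
  \STATE $n_0\leftarrow n$
  \IF{$\kappa\ge\kappa_0$}
    \STATE run \texttt{coarse}
    \STATE run \texttt{refine} repeatedly, as long as $n>n_0/2$ and $\Phi>n_0/2$
  \ENDIF
  \IF{$n>n_0/2$}
    \STATE run \texttt{finish}; if it gives an ordering, append that to $L$ and leave the loop
    \STATE $U\leftarrow$ the set given by \texttt{finish};\quad $K\leftarrow K+1$
    \STATE peel the vertices that now have degree at most $K$
  \ENDIF
\ENDWHILE
\RETURN $(K,L,U)$
\end{algorithmic}
\caption{Degeneracy ordering with a witness}
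\label{alg:main}
\end{algorithm}

The following four lemmas describe the subroutines. The first two are proved
in the Appendix, and the last two in Section~\ref{sec:clocks}.

\begin{lemma}\label{lem:estimate}
In $O(\sort(n+m))$ I/O's, the deterministic procedure \texttt{estimate} finds
an integer $\kappa\ge1$ and a set $U$ with
$\kappa\le\ad(U)\le\mad(G)\le8\kappa$.
\end{lemma}

Consequently, $\kappa\le K\le8\kappa$ and $m\le4\kappa n$ hold throughout the
algorithm. The next two lemmas assume this and $\kappa\ge\kappa_0$. In them,
$n$ and $\Phi$ are the values at the time of the call, and $c_1,c_2$ are
absolute constants.

\begin{lemma}\label{lem:coarse}
In $O(\sort(\kappa n))$ expected I/O's, \texttt{coarse} reduces the excess to
at most $c_1\kappa^{4/5}n$.
\end{lemma}

\begin{lemma}\label{lem:refine}
Suppose that $\Phi\le2c_1\kappa^{4/5}n$. In $O(\sort(\kappa n))$ expected
I/O's, \texttt{refine} either peels at least half of the vertices or reduces
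the excess to at most $c_2\kappa^{-1/60}(\Phi+n)$.
\end{lemma}

\begin{lemma}\label{lem:finish}
Let $K\ge1$. In $O(\sort(n+m+K\Phi))$ expected I/O's, \texttt{finish} finds
either a $K$-degeneracy ordering of $G$ or a set of average degree at least
$K+1$. It leaves $G$ unchanged.
\end{lemma}

These lemmas give our main result.

\begin{theorem}\label{thm:main}
Given a graph with $n$ vertices and $m\ge1$ edges, Algorithm~\ref{alg:main}
returns an integer $K$, a $K$-degeneracy ordering, and a set of average degree
at least $K$, in $O(\sort(n+m))$ expected I/O's. In particular, it returns a
$(2d-1)$-degeneracy ordering, where $d$ is the degeneracy of the graph.
\end{theorem}
\begin{proof}
Correctness follows from the peeling rule and~(\ref{eq:mad}). If
$\kappa<\kappa_0$, then every iteration but the last raises $K$. There are
thus $O(1)$ iterations, each of expected cost $O(\sort(n+m))$, because
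$\Phi\le2m$.

Suppose that $\kappa\ge\kappa_0$, and consider one iteration. After line 6 we
have $\Phi\le c_1\kappa^{4/5}n_0$. At each call in line 7, therefore,
Lemma~\ref{lem:refine} applies, and $\Phi+n\le3\Phi$. The call halves $n$ or
multiplies $\Phi$ by at most $3c_2\kappa^{-1/60}\le\kappa^{-1/100}$, so there
are at most $81$ calls. If line 10 is reached, then $\Phi\le n_0/2$, and
\texttt{finish} has expected cost $O(\sort(\kappa n_0))$. A vertex that
survives line 12 contributed at least $1$ to $\Phi$ before $K$ was raised, so
at most $n_0/2$ vertices survive.

Each iteration thus has expected cost $O(\sort(\kappa n_0))$, and it either
ends the algorithm or halves the number of vertices. After line 2, $\kappa n$
is at most twice the number of input edges. Summing the geometric series gives
the bound. \qed
\end{proof}

\section{Peeling with Random Clocks}\label{sec:clocks}

Both \texttt{finish} and \texttt{refine} simulate a process of the following
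kind. Each edge is viewed as two opposite arcs. An arc $u\to v$ carries one or
two \emph{clocks}, which ring at the times of independent Poisson processes of
specified rates. A clock is \emph{pending} if $u$ has been \emph{removed} and
the clock has not yet reported. When a pending clock rings, it \emph{reports}
to $v$, which increments a counter. Whether a vertex is removed is determined
by its $O(1)$ counters, by $O(1)$ words of fixed data, and by the time. During
a process, $\deg$ and $\partial$ refer to the graph at its start.

\begin{lemma}\label{lem:sim}
Given the $R$ rings of such a process, we can compute all reports and removal
times in $O(\sort(n+m+R))$ I/O's.
\end{lemma}
\begin{proof}
By sorting, link each ring on an arc $u\to v$ to the next ring involving $u$,
to the next ring involving $v$, and to the next ring of the same clock. These
links carry the state of $u$, the state of $v$, and whether the clock has
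reported. Time is a topological order, so time-forward processing applies.
Sorting the results by vertex gives the history of each counter, and hence the
removal times. \qed
\end{proof}

We analyze the processes with real times. Only the relative order of
polynomially many times is ever used, and $O(\log n)$ bits of each determine
that order with probability at least $0.99$. We discard a run if they do not,
or if the number of rings exceeds $100$ times our bound on its expectation.
This lowers the success probabilities below by at most $0.02$.

We also need a standard fact about counting processes.

\begin{lemma}\label{lem:count}
Suppose that events occur one at a time in a bounded time interval, with
bounded intensity $\rho(t)$ given the past, and that there are never more than
$b$ events, where $b$ is an integer. Then $A=\int\rho(t)\,dt$ satisfies
$\Ex A\le b$ and $\Ex A^2\le4b^2$.
\end{lemma}
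\begin{proof}
Let $N$ be the number of events. Then $N-A$ is the final value of the
compensated martingale, so $\Ex(N-A)=0$ and $\Ex(N-A)^2=\Ex A$. Hence
$\Ex A\le b$ and $\Ex A^2\le2b^2+2b$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:finish}}

Work on a copy of $G$. Call $v$ \emph{high} if $x_v=\deg v-K-1$ is positive.
The components of the subgraph induced by the other vertices are the
\emph{clusters}. A cluster is \emph{tight} if all its vertices have degree
$K+1$, and \emph{loose} otherwise. A loose cluster can be peeled entirely:
root a spanning tree at a vertex of degree at most $K$, and list it in
preorder. This is the device from Lov\'asz's proof of Brooks'
theorem~\cite{lovasz}.

We maintain the multigraph $\Gamma$ obtained by contracting each cluster to a
node and dropping loops. An isolated loose cluster is removed at once. An
isolated tight cluster has average degree $K+1$, and we return it. Every edge
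of $\Gamma$ has a high endpoint, and a high vertex has degree at most
$(K+2)x_v$. So $\Gamma$ has at most $(K+2)\Phi$ edges, and it is empty when
$\Phi=0$.

\paragraph{A round.}
Give every arc of $\Gamma$ a clock of rate $1$, and run the following process
for time $16$.
\begin{itemize}
\item A loose cluster is removed at time $0$, a tight cluster at the first
report it receives, and a high vertex $v$ at the $(x_v+1)$st report it
receives.
\item Immediately before each ring on an arc leaving a cluster, we insert an
extra ring on a uniformly random arc entering that cluster.
\end{itemize}
The nodes can be peeled in the order of their removal.

Let $H_t$ be the set of high vertices not removed by time $t$, and let
$\alpha_v(t)$ count the reports received by $v$. Let $Y_t$ be the union of
$H_t$ and those unremoved clusters that send at least half of their edges in
$\Gamma$ to $H_t$. The sets $Y_t$ decrease with $t$, and a constant number of
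sorts gives $\partial(Y_t)$ and $\sum_{v\in H_t}x_v$ for all $t$. Unremoved
clusters are tight. Hence, by~(\ref{eq:cut}), if
$\sum_{v\in H_t}x_v>\partial(Y_t)$ for some $t$, then $\ad(Y_t)>K+1$, and we
return $Y_t$. Otherwise, for every $t$, the excess $\Phi(t)$ of the unremoved
graph satisfies
\begin{equation}\label{eq:round}
\Phi(t)=\sum_{v\in H_t}\big(x_v-\alpha_v(t)\big)
\le\partial(Y_t)-\sum_{v\in H_t}\alpha_v(t).
\end{equation}

Let $\rho(t)$ be the intensity of reports to unremoved high vertices. The
right side of~(\ref{eq:round}) counts edges of two kinds. First, it counts the
pending arcs into $H_t$, each of which contributes $1$ to $\rho(t)$. Second,
for an unremoved cluster with $\ell$ edges, $i$ of them to removed vertices,
it counts $\min\{i,\ell-i\}$ edges. When an arc from this cluster to $H_t$
rings, the extra ring removes the cluster with probability $i/\ell$, and the
arc then reports. So the cluster contributes
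$(\ell-i)i/\ell\ge\frac12\min\{i,\ell-i\}$ to $\rho(t)$. It follows that
$\Phi(t)\le2\rho(t)$.

Unremoved high vertices receive at most $\sum_{v\text{ high}}(x_v+1)\le2\Phi$
reports. By Lemma~\ref{lem:count} and Markov's inequality,
$\int_0^{16}\rho\le4\Phi$ with probability at least $1/2$. In that event
either we return a set or
\[
16\,\Phi(16)\le\int_0^{16}\Phi(t)\,dt\le8\Phi ,
\]
so that the excess is halved.

\paragraph{Cost.}
After a round we delete the removed nodes and update the degrees. A surviving
cluster that lost an edge becomes loose. The new clusters are unions of old
clusters and of vertices that are no longer high, so one connected-components
computation on $\Gamma$ finds them. A round therefore has expected cost
$O(\sort(K\Phi))$. For each $i$, the expected number of rounds that start with
$2^{i-1}<\Phi\le2^i$ is $O(1)$, so these costs sum geometrically. Building the
first $\Gamma$ has expected cost $O(\sort(n+m))$.

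At the end we pass labels back through the contractions, at the same total
cost. This recovers either the returned set or, for every vertex of $G$, the
node with which it was removed. In the latter case we compute one spanning
forest of the edges of $G$ that lie within these nodes. We root each tree at a
vertex with at most $K$ neighbors in its own or later nodes, and list the
trees in removal order, each in preorder. This takes $O(\sort(n+m))$ expected
I/O's. \qed

\begin{corollary}
For $d=O(1)$, the output of Theorem~\ref{thm:main} can be computed
deterministically in $O(\sort(n)\log\log B)$ I/O's.
\end{corollary}
\begin{proof}
Skip lines 5--8 of Algorithm~\ref{alg:main}, and use deterministic spanning
forests. Let a round of \texttt{finish} consist of $4(K+2)$ passes, in each of
which every arc rings once, and let $Y_t$ consist of all unremoved nodes.
Unless a set is returned, (\ref{eq:round}) bounds the excess at the start of a
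pass by the number of pending arcs. There are at most $2(K+2)\Phi$ arcs, and
each is pending at the start of at most one pass. So the round halves the
excess. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:refine}}

Clocks of rate $1$ reduce the excess by a constant factor per sort, so using
only them would cost an extra factor of $\log\kappa$. To avoid this, we run
for a much longer time but use, in essence, only edges that touch a small
sample of the vertices. Put
\[
s=\lfloor\kappa^{1/60}\rfloor\ge2,\quad r=s^2,\quad b_v=(\deg v-K)^+,\quad
\Lambda=\Phi+n,\quad \Delta=\frac{4\Lambda}{sn}.
\]
Note that $\sum_vb_v\le\Lambda$ and $r^6\Lambda=O(\kappa n)$. Call $v$
\emph{heavy} if $b_v>\kappa/r^5$.

\paragraph{The process.}
Divide the time interval $[0,r)$ into $s$ periods of length $s$. During period
$j=0,\dots,s-1$, the threshold is $K(t)=K_j=K+\lfloor j\Delta\rfloor$.
\emph{Sample} each vertex independently with probability $1/r$. Every arc
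$u\to v$ has a \emph{primary} clock, of rate $r$ if $u$ is sampled and of rate
$1$ otherwise. If $u$ is sampled, the arc also has a \emph{secondary} clock of
rate $1$. Let $\alpha_v$ and $\beta_v$ count the primary and secondary reports
received by $v$.
\begin{itemize}
\item Vertex $v$ is \emph{ripe} once $\max\{\alpha_v,\beta_v\}\ge\deg v-K(t)$.
\item A sampled or heavy vertex is removed as soon as it is ripe. Any other
vertex is removed once $\beta_v\ge\deg v-K(t)$.
\end{itemize}
Removed vertices are ripe, and vertices with $b_v=0$ are removed at time $0$.
A ripe vertex has at most $K(t)$ unremoved neighbors. A ripe, unremoved vertex
is \emph{young} during the first $1/r$ time units after it ripens, and
\emph{old} afterwards. Let $H_t$ be the set of unripe vertices, and let $Y_t$
consist of the unripe and the old vertices.

After the run we compute
$K^*=\max\{K,\max_t\lfloor\ad(Y_t)\rfloor\}$, for which we have a witness. Let
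$j$ be the last period with $K_j\le K^*$. We raise the threshold to $K^*$ and
peel, in order of removal, the vertices removed in periods $0,\dots,j$. If the
conclusion of the lemma fails, we undo this and try again. It suffices to show
that an attempt costs $O(\sort(\kappa n))$ I/O's and succeeds with probability
at least $1/2$.

\paragraph{Cost.}
Removal times depend only on the secondary clocks and on the primary clocks
into sampled or heavy vertices. A primary clock has expected rate at most $2$,
independently of whether its head is sampled. A heavy vertex has degree
$K+b_v\le(8r^5+1)b_v$. The expected number of rings of all these clocks is
therefore at most
\[
2m+4m+2r(8r^5+1)\Lambda=O(\kappa n),
\]
and Lemma~\ref{lem:sim} gives the removal times. For each of the other clocks
we then draw just the first ring after its tail is removed, which is one
exponential variable. A sort now gives all ripening times. Each vertex belongs
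to $Y_t$ during at most two time intervals, so each edge lies inside $Y_t$
during $O(1)$ intervals. Sorting their endpoints gives $\ad(Y_t)$ for all $t$.

\paragraph{Progress.}
If $j=s-1$, every unpeeled vertex has $b_v>(s-1)\Delta\ge2\Lambda/n$, so at
most $n/2$ vertices remain. Otherwise,
$\ad(Y_t)<K^*+1\le K_{j+1}<K_j+1+\Delta$ for all $t$.

Let $\rho_v(t)$ be the total rate of the pending primary clocks into $v$ if
$v$ is unripe, and $0$ otherwise. Let $Q(t)$ be the number of edges between
young and unripe vertices. Let $f_v(t)$ be the number of ripe neighbors of
$v$, and put $W(t)=\sum_{w\text{ old}}f_w(t)$. An edge leaving $Y_t$ joins an
unripe vertex to a removed or young one, or an old vertex to a ripe one. Hence
\[
\partial(Y_t)\le\sum_{v\in H_t}\big(\alpha_v(t)+\rho_v(t)\big)+Q(t)+W(t).
\]
Now let $j<s-1$, and let $t$ lie in period $j$. Every vertex of $Y_t$ has
degree at least $K_j+1$, and only vertices of $H_t$ can contribute to the
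final excess $\Phi'$. By~(\ref{eq:cut}) with threshold $K_j$,
\[
\Phi'\le\sum_{v\in H_t}\big(\deg v-K_j-1-\alpha_v(t)\big)
\le\sum_v\rho_v(t)+Q(t)+W(t)+\Delta n .
\]
Averaging over the period gives
\begin{equation}\label{eq:Z}
\Phi'\le\frac{Z+4\Lambda}{s},\qquad\text{where}\quad
Z=\int_0^r\Big(\sum_v\rho_v(t)+Q(t)+W(t)\Big)dt .
\end{equation}
The definition of $Z$ does not involve $j$. By Markov's inequality, it remains
to prove that $\Ex Z=O(\Lambda)$. We bound the three terms of $Z$ in turn, and
we need only consider vertices with $b_v\ge1$.

\paragraph{Pending clocks.}
Vertex $v$ receives at most $b_v$ primary reports while it is unripe. By
Lemma~\ref{lem:count}, $A_v=\int\rho_v$ has expectation at most $b_v$. So the
first term has expectation at most $\Lambda$.

\paragraph{Young vertices.}
Let $g_v(t)$ be the number of sampled ripe neighbors of $v$, all of which are
removed. Put $D_v=\max_t\big(f_v(t)/(2r)-g_v(t)\big)^+$, so that
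\begin{equation}\label{eq:fg}
f_v(t)\le2r\big(g_v(t)+D_v\big).
\end{equation}
Whether $u$ is sampled has no effect on any counter before $u$ ripens. We may
therefore toss the coin of $u$ at that moment, breaking ties by vertex number.
The coins of the neighbors of $v$, in order of ripening, are then successive
independent trials with success probability $1/r$. Let $X_i$ be the number of
successes among the first $i$. Since $1-(1-1/e)/r\le e^{-1/(2r)}$, the
sequence $\exp(i/(2r)-X_i)$ is a supermartingale. The maximal inequality gives
$\Pr[D_v\ge y]\le e^{-y}$, so $\Ex D_v\le1$ and $\Ex D_v^2\le2$.

While $v$ is unripe, fewer than $b_v$ primary clocks have reported to it, so
$g_v\le b_v-1+\rho_v/r$. By~(\ref{eq:fg}), $f_v\le\ell_v+2\rho_v$, where
$\ell_v=\lfloor2r(b_v+D_v)\rfloor$. The first $\ell_v$ neighbors to ripen are
each young for time at most $1/r$, and the other ripe neighbors number at most
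$2\rho_v(t)$. Hence
\[
\Ex\int Q\le\sum_{v:\,b_v\ge1}\Ex\big(2b_v+2D_v+2A_v\big)\le6\Lambda .
\]

\paragraph{Old vertices.}
Let $J_w$ be the integral of $f_w(t)$ over the time during which $w$ is
unremoved. Let $A'_w$ be the integral, over the same time, of the number of
pending secondary clocks into $w$. At most $b_w$ secondary clocks report to
$w$ in this time. So $\Ex(A'_w)^2\le4b_w^2$ by Lemma~\ref{lem:count},
and~(\ref{eq:fg}) gives
\[
J_w\le2r\big(r(b_w+D_w)+A'_w\big),\qquad\text{whence}\quad
\Ex J_w^2=O(r^4b_w^2).
\]
Suppose that $w$ becomes old. Then $w$ is not heavy, its degree exceeds
$\kappa$, and it was young for a full interval of length $1/r$. In that
interval it contributed some amount $Q_w\ge\kappa/r-J_w$ to $\int Q$. If
$J_w\le\kappa/(2r)$, then $J_w\le Q_w$. Otherwise $J_w\le2rJ_w^2/\kappa$. The
contribution of $w$ to $\int W$ is at most $J_w$, so
\[
\Ex\int W\le\Ex\int Q+
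O\Big(\frac{r^5}{\kappa}\sum_{w\text{ not heavy}}b_w^2\Big)=O(\Lambda).
\]
Thus $\Ex Z=O(\Lambda)$, and~(\ref{eq:Z}) proves the lemma. \qed

\section{Hardness of a $(2d-2)$-Degeneracy Ordering}\label{sec:hard}

In this section, we show that an ordering of width $2d-2$ can be made to
reveal the result of an arbitrary computation. By a \emph{RAM computation of
time $T$} we mean a run of a fixed deterministic word-RAM program, with the
usual instructions on $\Theta(\log T)$-bit words, whose input length and
running time are at most a given bound $T$.

\begin{definition}[network]
A \emph{network} is a finite set of gates. Each gate is a source, or an AND or
OR gate with two input gates, not necessarily distinct. Cycles are allowed. A
\emph{firing sequence} is a list of distinct gates in which every AND gate is
preceded by both of its inputs, and every OR gate by at least one. A gate
\emph{fires} if it occurs in some firing sequence.
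\end{definition}

The next lemma is a version of the simulation in~\cite{heath,hko}. We need the
network to be built with few I/O's, so we include a proof, along the same
lines, in the Appendix.

\begin{lemma}\label{lem:ram}
From the input of a RAM computation of time $T$ we can build, in
$O(\sort(N))$ I/O's, a network with $N=T\log^{O(1)}T$ gates and the following
property. For each output bit $y_i$ there are gates $y_i^0$ and $y_i^1$, and
$y_i^b$ fires if and only if $y_i=b$.
\end{lemma}

\begin{lemma}\label{lem:gadget}
Fix $d\ge2$. From a network with $N$ gates we can build, in $O(\sort(N))$
I/O's, a graph with $O(N)$ vertices and maximum degree at most $4d-3$. Its
vertices are partitioned into one gadget per gate, and the following hold.
\begin{itemize}
\item[(i)] If all gates fire, the graph has degeneracy at most $d$.
\item[(ii)] Given any $(2d-2)$-degeneracy ordering, sorting the gates by the
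first vertices of their gadgets yields a firing sequence.
\end{itemize}
\end{lemma}
\begin{proof}
Consider a gate that is used $h$ times as an input. Put $c=1+2d(d-1)^2h$ and
$\ell=(2d-1)c$. Its gadget has three kinds of vertices.
\begin{itemize}
\item The \emph{spine} is $p_1,\dots,p_\ell$, with $p_i$ adjacent to $p_j$
when $0<|i-j|\le d-1$.
\item There are $c$ \emph{collectors}. Each is adjacent to its own block of
$2d-1$ spine vertices.
\item For $1\le i<d$, each of $p_i$ and $p_{\ell+1-i}$ has $d-i$ private
neighbors, called \emph{entries}. There are $d(d-1)$ entries in all.
\end{itemize}
Every spine vertex and every collector has exactly $2d-1$ neighbors from this
construction. In addition, each entry of an OR gate is joined to $d-1$
collectors for each of its two inputs, and each entry of an AND gate is joined
to $2d-2$ collectors for each of its two inputs. By the choice of $c$, we can
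use every collector at most once. The assignment is made by sorting.

For (i), take a firing sequence containing all gates. For each gate in turn,
list its entries, then its spine in order, then its collectors. An entry has
at most $1+(d-1)$ later neighbors, a spine vertex has at most $(d-1)+1$, and a
collector has at most one.

For (ii), the first vertex of a gadget must be an entry, since any other
vertex would have at least $2d-1$ later neighbors. An entry of an OR gate has
degree $2d-1$, so it has an earlier neighbor, which lies in the gadget of an
input. Now consider an AND gate. If the gadget of one of its inputs had no
earlier vertex, the entry would have at least $(2d-2)+1$ later neighbors. So
both inputs come earlier. \qed
\end{proof}

\begin{theorem}\label{thm:hard}
Fix $d\ge2$. Suppose that $F(n)$ I/O's suffice to find a $(2d-2)$-degeneracy
ordering of any graph with at most $n$ vertices, degeneracy $d$, and maximum
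degree at most $4d-3$. Then the output of every RAM computation of time $T$
can be found in $F(N)+O(\sort(N))$ I/O's, where $N=T\log^{O(1)}T$. The same
holds for expected numbers of I/O's.
\end{theorem}
\begin{proof}
Take the network of Lemma~\ref{lem:ram}, and add a tree of gates whose root
$z$ computes $\bigwedge_i(y_i^0\vee y_i^1)$. Call the result $\mathcal N$, and
note that $z$ fires. Form $\mathcal N'$ by replacing each input $g$ of each
gate of $\mathcal N$ by a new gate $g\vee z$. In $\mathcal N'$ the gate $z$
still fires, and therefore all gates fire.

Apply Lemma~\ref{lem:gadget} to $\mathcal N'$, and add a disjoint clique on
$d+1$ vertices. The resulting graph has degeneracy exactly $d$. Find a
$(2d-2)$-degeneracy ordering of it, and convert this into a firing sequence of
all gates of $\mathcal N'$. In this sequence, the gates of $\mathcal N$ up to
and including $z$ form a firing sequence of $\mathcal N$. So for each $i$, one
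of $y_i^0,y_i^1$ precedes $z$, and only the correct one can. A final sort
reads off the output. \qed
\end{proof}

\begin{corollary}
The following statements are equivalent.
\begin{itemize}
\item[(i)] For some fixed $d\ge2$, graphs of degeneracy $d$ can be given
$(2d-2)$-degeneracy orderings in $\scan(n)\log^{O(1)}n$ I/O's.
\item[(ii)] Every RAM computation of time $T$ can be carried out in
$\scan(T)\log^{O(1)}T$ I/O's.
\item[(iii)] All graphs can be given orderings of minimum width in
$\scan(n+m)\log^{O(1)}n$ I/O's.
\end{itemize}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:hard} shows that (i) implies (ii). Applying (ii) to the
linear-time algorithm of~\cite{mb} gives (iii). Finally, (iii) implies (i)
because $d\le2d-2$. \qed
\end{proof}

We expect these statements to be false, but we do not prove it. A multitape
Turing machine running for $t$ steps can be simulated in $O(1+t/B)$ I/O's, by
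buffering its tapes. A disproof would therefore show that such machines cannot
simulate a RAM with polylogarithmic overhead, which to our knowledge is open.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:estimate}}

For a power of two $k\ge1$, let $V_k$ be the set of vertices of degree greater
than $2k$. \emph{Trial $k$} starts with $U=V_k$ and deletes vertices in
rounds, as in~\cite{be,gp}. It succeeds if $\ad(U)\ge k$, and it fails if $U$
is empty. Otherwise it deletes from $U$ the vertices with at most $2k$
neighbors in $U$, and repeats. A failed trial exhibits a $2k$-degeneracy
ordering, so $\mad(G)\le4k$.

Run the trials in decreasing order of $k$, and let $\kappa$ and $U$ come from
the first success. If there is none, let $\kappa=1$ and let $U$ consist of the
endpoints of an edge. In both cases trial $2\kappa$ fails, so
$\mad(G)\le8\kappa$.

To bound the cost, sort the vertices by decreasing degree and the edges by
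their later endpoints. Each $G[V_k]$ is then a prefix of these lists, and one
scan gives all the values $\ad(V_k)$. A deletion round starts with fewer than
$k|U|/2$ edges and at least halves $|U|$. So trial $k$ costs
$O(\sort(k|V_k|))$ I/O's. Finally, $\sum_kk|V_k|\le\sum_v\deg v=2m$. \qed

\subsection{Proof of Lemma~\ref{lem:coarse}}

We guess an order by running the rounds of~\cite{gp} on samples of the edges
(compare~\cite{elm,ft}), and then check the guess against the whole graph.
Assume that $n>\kappa$, since otherwise $\Phi=0$.

Put $k=\lfloor\kappa^{1/5}\rfloor$. Draw independent samples $E_1,\dots,E_k$,
each containing every edge independently with probability $1/k$. Let $V_1=V$.
For $i=1,\dots,k$ and $v\in V_i$, let $\deg_i v$ be the degree of $v$ in
$G[V_i]$. Its \emph{estimate} is $k$ times the number of edges of $E_i$ from
$v$ to $V_i$. Let $S_i$ consist of the $\lceil n/k\rceil$ vertices of $V_i$
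with the smallest estimates (all of $V_i$, if fewer remain), and let
$V_{i+1}=V_i\setminus S_i$.

Raise $K$ to $\max_i\lfloor\ad(V_i)\rfloor$ if that is larger. Below, $K$
denotes the new value. Then go once through $S_1,\dots,S_k$ by time-forward
processing, and peel each vertex whose degree is at most $K$ when it is
reached. The samples have expected total size $m$, and round $i$ sorts
$O(n+|E_i|)$ items. So the expected cost is $O(\sort(\kappa n))$.

Call $v\in V_i$ \emph{faulty in round $i$} if its estimate differs from
$\deg_iv$ by more than $D/k$, where $D=\max\{\deg_iv,\kappa\}$. Since $E_i$ is
independent of $V_i$, a Chernoff bound shows that this has probability at most
$2e^{-D/(3k^3)}$. Let $X$ be the sum of $1+\deg_iv$ over all faulty pairs
$(v,i)$. For large $\kappa$,
\[
\Ex X\le nk\max_{D\ge\kappa}2(D+1)e^{-D/(3k^3)}
=n\,e^{-\Omega(\kappa^{2/5})}.
\]

Let $j$ be the first round in which $S_j$ contains a vertex with estimate
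greater than $(1-1/k)K$. If there is none, let $j=k+1$, so that $V_j$ is
empty. Every vertex of $V_j\setminus S_j$ that is not faulty in round $j$ has
$\deg_jv\ge(1-2/k)K$. Since $\ad(V_j)<K+1$,
\begin{equation}\label{eq:suffix}
\Phi_K(G[V_j])\le\sum_{v\in V_j}(K+1-\deg_jv)^+
\le\Big(\frac{2K}k+1\Big)n+(K+1)\big(\lceil n/k\rceil+X\big).
\end{equation}

Call an unpeeled vertex $v\in S_i$ with $i<j$ a \emph{survivor}, and give it
weight $1+\deg_iv$. Let $w_i$ be the total weight of the survivors in
$S_1,\dots,S_i$. A survivor $v\in S_i$ that is not faulty in round $i$ has
$\deg_iv\le K$, so it is adjacent to a survivor from an earlier round. There
are at most $w_{i-1}$ such vertices. Thus $w_i\le(K+2)w_{i-1}+X$, and
$w_{j-1}\le(8\kappa+2)^kX$.

The remaining graph has at most $w_{j-1}$ edges outside $G[V_j]$. Its excess
is therefore at most the right side of~(\ref{eq:suffix}) plus $2w_{j-1}$.
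Since $(8\kappa+2)^k=e^{O(\kappa^{1/5}\log\kappa)}$, the expected excess is
$O(\kappa^{4/5}n)$. For a suitable $c_1$, the required bound holds with
probability at least $1/2$. If it fails, we undo the attempt and repeat. \qed

\subsection{Proof of Lemma~\ref{lem:ram}}

\paragraph{Read-once memory.}
Let $w=\Theta(\log T)$ be the word size. Store the memory of the RAM in a
binary trie of depth $w$, with null pointers for untouched subtrees. To access
an address, read its root-to-leaf path into registers, and then write an
updated copy of the path into fresh cells. No cell is read twice. The input is
loaded in the same way, on a fixed schedule.

We obtain a machine with $O(w^2)$ bits of state that runs for $S=O(Tw)$ steps,
where we may take $S$ to be a power of two. Step $t$ receives the previous
state, the answer to the previous request, and an input word or a blank. It
produces a new state, the contents of cell $t$, an output word or a blank, and
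a \emph{request}. The request is either void, in which case the step itself
supplies a dummy answer, or the number of a cell that has been written and not
yet requested. A step is computed by a Boolean circuit of size $w^{O(1)}$.

\paragraph{Circuits.}
Represent each bit $x$ by two gates $x^0,x^1$, its \emph{rails}, and call $x$
\emph{known} if one of them fires. We describe the network by rules of the
form $g\wedge g'\Rightarrow h$. Each rule becomes an AND gate, and all rules
for $h$ are combined by OR gates. A gate with no rule is an OR gate whose
inputs are itself. The correct rails of constants and input bits are sources.

A Boolean operation $z=\phi(x,y)$ is given by the four rules
$x^a\wedge y^b\Rightarrow z^{\phi(a,b)}$. We also guard the outputs of each
circuit by the conjunction of $x^0\vee x^1$ over its inputs $x$. A circuit
then yields its outputs if all its inputs are known, and yields nothing
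otherwise. We use one copy of the step circuit for each $t\le S$.

\paragraph{Selectors.}
A \emph{selector} takes a list of $\ell$ slots, of which some prefix is
eventually filled with requests, each flagged or unflagged. It moves the
flagged requests, in order, to the first slots of a second list, and it
carries their answers back.

A circuit at slot $i$ computes the number $\delta_i$ of unflagged requests
among the first $i$, from $\delta_{i-1}$ and its own flag. A flagged request,
together with $\delta_i$, enters a grid of $\lceil\log_2\ell\rceil$ stages at
position $i$. In stage $h=0,1,\dots$ it moves down by $2^h$ positions if bit
$h$ of $\delta_i$ is $1$, and otherwise keeps its position. It ends at
position $i-\delta_i$, as required. Two flagged requests $i<i'$ never meet,
because
\[
(\delta_{i'}\bmod2^h)-(\delta_i\bmod2^h)\le\delta_{i'}-\delta_i<i'-i .
\]
Each link of the grid has a guard, which is the rail at its tail that selects
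this link. For a link entering the grid, the guard is the rail stating that
the request is flagged. Under the guard, rules copy the rails of the request
and of $\delta_i$ from tail to head, and the rails of the answer from head to
tail. A selector has $\ell w^{O(1)}$ gates.

\paragraph{Routing.}
Build a complete binary tree over the $S$ cells. A node covering $\ell$ cells
has a list of $\ell$ slots, which suffices because no cell is requested twice.
One selector moves the non-void requests of the $S$ steps to the list of the
root. At each internal node, two selectors pass the requests to the children
according to the next address bit. A circuit at each leaf answers its request
with the contents of its cell. The total size is $Sw^{O(1)}=T\log^{O(1)}T$.

\paragraph{Correctness.}
Consider the true execution, and mark the rails of the values that it places
in the steps, slots and grid positions, together with the internal circuit
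gates that follow from them. No two requests share a position, so the marked
set is closed under all rules. It contains the sources, and hence no unmarked
rail fires. Conversely, the route of the request of step $t$ depends only on
the requests of steps $1,\dots,t$, and it leads to a cell written by one of
those steps. By induction on $t$, the results of step $t$ and the answer to
its request become known. So exactly the correct output rails fire.

The wiring is regular, and the rules can be listed with $O(1)$ words of
working memory during one scan of the input. A constant number of sorts
converts them into gates. \qed

\end{document}
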